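\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\rd}{{\mathbb R}^d}
\newcommand{\ep}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{A short proof of the structure theorem for WDC sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A WDC set is the zero set of a nonnegative difference of convex functions
for which $0$ is a weakly regular value. Pokorn\'y, Rataj and
Zaj\'\i\v{c}ek proved that a relatively open subset of a compact WDC set,
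of topological dimension $k$, is a $k$-dimensional DC manifold outside
finitely many DC surfaces of dimension $k-1$. We give a short,
self-contained proof. Both the dimension and the exceptional set are read
off from the widths of the subdifferential of a single convex function, and
the manifold is found by solving the defining equation slice by slice.
\end{abstract}

\maketitle

\section{Introduction}

Sets with positive reach were introduced by Federer \cite{Fe59} as a setting
for curvature measures and kinematic formulas. Both are now available for
the wider class of WDC sets \cite{PR13,FPR17}. Such a set is the zero set of
a nonnegative DC function (a difference of convex functions) whose Clarke
subgradients stay away from the origin just outside the set. In the
terminology of Fu \cite{Fu94}, this function is an \emph{aura}.

\medskip
\paragraph{\em The structure theorem}
Let $A$ be a relatively open subset of a compact WDC set $M\subset\rd$, of
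topological dimension $k\geq1$. The main result of Pokorn\'y, Rataj and
Zaj\'\i\v{c}ek \cite[Theorem~6.20]{PRZ} says that $A$ lies in finitely many
DC surfaces of dimension $k$, and that the points where $A$ fails to be a
$k$-dimensional DC manifold lie in finitely many DC surfaces of dimension
$k-1$. For sets with positive reach, results of this kind are in
\cite[Remark~4.20]{Fe59} and \cite{RZ}. We reprove the theorem in full
(Theorem~\ref{main}).

\medskip
\paragraph{\em The original proof}
The only earlier proof known to us is that of \cite{PRZ}. It starts from a
covering of $A$ by DC surfaces and studies their mutual position. One
exceptional set is removed to make the surfaces nearly tangent where they
meet (Lemmas~6.13--6.16 there). This step uses the superposition and inverse
mapping theorems for DC mappings, and invariance of domain. A second
exceptional set is removed to control the aura along the surfaces
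(Lemma~6.17). A retraction onto $M$ with metric estimates, built from a
differential equation (Lemmas~3.1 and~3.4), is then compared with a lower
bound for the diameter of curves in the surfaces (Lemma~6.18).

\medskip
\paragraph{\em The present proof}
We need none of these steps. Write the aura as $f=g-h$ with $g,h$ convex. At
a point $x\in A$, take a subspace $W$ of the largest possible dimension
along which the convex set $\partial g(x)$ is thin, and call this dimension
the \emph{rank} of $x$. By maximality, $\partial g(x)$ is wide along
$V=W^\perp$, and this gives all the finite coverings. By thinness, $f$
hardly varies along $W$ near $x$, so its restrictions to the slices $w+V$
have no critical points near $x$ outside $M$. Each slice therefore meets
$M$, at a minimum of $f$. If the rank of $x$ is maximal, each slice meets
$M$ in finitely many points near $x$, and two such points would be separated
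by a mountain pass. So $M$ is a graph over $W$ near $x$.

\medskip
We use three lemmas, all proved below. Lemma~\ref{mix} is the scalar mixing
lemma of Vesel\'y and Zaj\'\i\v{c}ek \cite[Lemma~4.8]{VZ}. Lemma~\ref{cover}
and the method of its proof are due to Rataj and Zaj\'\i\v{c}ek
\cite[Lemma~4.3, Proposition~4.4]{RZ}, following \cite{Za79}. These two are
also used in \cite{PRZ}. Lemma~\ref{pass} is an elementary case of the
nonsmooth mountain pass principle \cite{Ch81}; for the use of that principle
to prove uniqueness, see \cite{Ka94}. From \cite{PRZ} we also keep the
comparison of subdifferentials at zeros of $f$ (Lemma~5.3 there), the plan
of finding one point in each slice and then mixing (Proposition~6.19), and
the identification of the topological dimension only at the end. The rank is
analogous to the strainer number of an Alexandrov space \cite{BGP}. Our
contribution is Section~\ref{structure}, where the rank supplies the
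dimension, the exceptional set and the slicing direction at once.

\section{Preliminaries}

\subsection{Basic definitions}
We write $B(x,r)$ and $\overline B(x,r)$ for open and closed balls, and
$\pi_W$ for the orthogonal projection onto a linear subspace $W\subset\rd$.
The Clarke subdifferential $\partial f(x)$ of a locally Lipschitz function
$f\colon\rd\to\R$ is a nonempty compact convex set. It is uniformly bounded
on bounded sets, and for convex $f$ it is the usual subdifferential. We use
three standard properties
\cite[Propositions~2.1.5, 2.3.1, 2.3.3, Theorem~2.3.7]{Cl90}.
\begin{enumerate}
\item[(C1)] An open set containing $\partial f(x)$ contains $\partial f(y)$
for all $y$ near $x$.
\item[(C2)] $\partial(g-h)(x)\subset\partial g(x)-\partial h(x)$.
\item[(C3)] For any $y,z$ there are a point $\xi$ of the segment $[y,z]$ and
$u\in\partial f(\xi)$ with $f(z)-f(y)=u\cdot(z-y)$.
\end{enumerate}
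About topological dimension we need only the following
\cite[Chapters~III, IV]{HW}.
\begin{enumerate}
\item[(D)] If $A\subset\rd$ contains a homeomorphic copy of $\R^k$ and is
covered by finitely many closed sets homeomorphic to $\R^k$, then $A$ has
topological dimension $k$.
\end{enumerate}

\subsection{DC functions, surfaces and manifolds}
A function on an open convex set is \emph{DC} if it is a difference of two
convex functions. A mapping into a Euclidean space is DC if its coordinates
are.

\begin{definition}
A \emph{DC surface over} a subspace $W\subset\rd$ is a set
$\{w+\vf(w): w\in W\}$, where $\vf\colon W\to W^\perp$ is Lipschitz and DC.
Its \emph{dimension} is $\dim W$. Thus the surfaces of dimension $0$ are the
singletons, and the only one of dimension $d$ is $\rd$.

For $A\subset\rd$, let $A^{[k]}$ be the set of points of $A$ in a
neighbourhood of which $A$ coincides with a DC surface of dimension $k$. A
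nonempty set $A$ with $A=A^{[k]}$ is a \emph{DC manifold} of dimension $k$.
\end{definition}

The set $A^{[k]}$ is open in $A$, so it is a DC manifold whenever it is
nonempty. Locally defined graphs lead to the same notions, by the following
fact.
\begin{enumerate}
\item[(E)] A DC mapping on an open convex set $D\subset W$ agrees on any
compact set $K\subset D$ with a Lipschitz DC mapping defined on all of $W$.
\end{enumerate}
To see this, replace each convex function involved by the supremum of its
supporting affine functions at points of $K$, whose slopes are bounded.

\begin{lemma}\label{mix}
Let $\psi_1,\dots,\psi_s$ be DC functions on an open convex set $D$. If
$\psi\colon D\to\R$ is continuous and
$\psi(w)\in\{\psi_1(w),\dots,\psi_s(w)\}$ for all $w\in D$, then $\psi$ is
DC.
\end{lemma}

\begin{proof}
After adding one convex function to $\psi$ and to all $\psi_i$, we may
assume that the $\psi_i$ are convex. Put $m_{ij}=\max(\psi_i,\psi_j)$. It
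suffices to show that $\sigma=\psi+\sum_{i,j}m_{ij}$ is convex.

Suppose that on some segment, which we identify with $[0,1]$, the function
$\sigma$ somewhere exceeds its chord $\ell$. Let $t\in(0,1)$ be the leftmost
maximum point of $\sigma-\ell$. There are $i,j$ such that $\psi=\psi_i$ at
points $t_-<t$ arbitrarily close to $t$, and $\psi=\psi_j$ at points $t_+>t$
arbitrarily close to $t$. By continuity, $\psi(t)=\psi_i(t)=\psi_j(t)$. Fix
such $t_-$ and $t_+$. The function
\[
c=\sigma-(\psi+m_{ij})+(\psi_i+\psi_j)
\]
is convex, equals $\sigma$ at $t$, and is at most $\sigma$ at $t_\pm$. Hence
$(c-\ell)(t_-)<(c-\ell)(t)$ and $(c-\ell)(t_+)\leq(c-\ell)(t)$, which
contradicts the convexity of $c-\ell$.
\end{proof}

\subsection{WDC sets}

\begin{definition}
A set $M\subset\rd$ is \emph{WDC} if $M=f^{-1}\{0\}$ for a DC function
$f\colon\rd\to[0,\infty)$ having $0$ as a \emph{weakly regular value}. This
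means that $\liminf_i|u_i|>0$ whenever $u_i\in\partial f(y_i)$,
$y_i\notin M$ and $y_i\to x\in M$. Such an $f$ is a \emph{DC aura} for $M$.
\end{definition}

If $A\subset M$ is nonempty and bounded, then $\overline A$ is a compact
subset of $M$. Hence there is $\ep>0$ such that
\begin{equation}\label{reg}
|u|\geq\ep\quad\text{whenever }u\in\partial f(y),\ y\notin M
\text{ and }\dist(y,A)<\ep .
\end{equation}

\section{A mountain pass lemma}

We say that a function $F$ \emph{descends at $y$} along a unit vector $e$
if, on some ball $\overline B(y,\rho)$ in its domain,
\begin{equation}\label{desc}
F(z+te)<F(z)\quad\text{whenever }t>0\text{ and }
z,\,z+te\in\overline B(y,\rho).
\end{equation}

\begin{lemma}\label{pass}
Let $B$ be an open ball in a Euclidean space of positive dimension. Let
$F\colon\overline B\to[0,\infty)$ be continuous, have finitely many zeros,
and descend along some vector at each $y\in B$ with $F(y)>0$. If
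$\Gamma\subset B$ is a closed ball with
$\max_\Gamma F<\min_{\partial B}F$, then $F$ has at least one zero in $B$
and at most one zero in $\Gamma$.
\end{lemma}

\begin{proof}
The minimum of $F$ is attained in $B$. Since $F$ cannot descend at a minimum
point, the minimum is $0$.

Suppose that $a\neq b$ are zeros in $\Gamma$. Take a sphere $S\subset B$
with centre $a$ and radius less than $|a-b|$ which contains no zero. Put
$\beta=\min_SF>0$ and $\gamma=\max_\Gamma F$. Then
$K=\{\beta\leq F\leq\gamma\}$ is a compact subset of $B$. For $y\in K$,
choose $e$ and $\rho$ as in \eqref{desc} and put
\[
T_y(z)=z+\max(\rho-|z-y|,0)\,e,\qquad z\in\overline B .
\]
This continuous map sends $B(y,\rho)$ into $\overline B(y,\rho)$, lowers $F$
strictly at each point of $B(y,\rho)$, and fixes all other points. Cover $K$
by finitely many of the balls $B(y,\rho)$, and let
$T\colon\overline B\to\overline B$ be the composition of the corresponding
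maps. Then $F\circ T\leq F$, and $T$ fixes the zeros of $F$. A point of $K$
stays fixed until the first map whose ball contains it, so $F\circ T<F$ on
$K$. By compactness, $F\circ T\leq F-\theta$ on $K$ for some $\theta>0$.

Along the orbit of a point of $\Gamma$, the value of $F$ starts at most at
$\gamma$, never increases, and drops by at least $\theta$ at each step while
it is at least $\beta$. So $F<\beta$ on $T^n(\Gamma)$ for
$n>\gamma/\theta$. But $T^n(\Gamma)$ is connected and contains $a$ and $b$,
so it meets $S$, where $F\geq\beta$. This is a contradiction.
\end{proof}

\section{Singular points of convex functions}

Let $g\colon\rd\to\R$ be convex. For $x\in\rd$, consider the seminorm
\[
\omega_x(v)=\max\{(p-q)\cdot v:\ p,q\in\partial g(x)\},\qquad v\in\rd .
\]
For a unit vector $v$, this is the width of $\partial g(x)$ in the direction
$v$. We call a subspace $V$ \emph{$\eta$-wide at $x$} if
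$\omega_x(v)\geq\eta$ for all unit vectors $v\in V$.

\begin{lemma}\label{cover}
Let $X\subset\rd$ be bounded, $\eta>0$ and $0\leq m\leq d$.
\begin{enumerate}
\item[\rm(i)] If one $m$-dimensional subspace $V$ is $\eta$-wide at every
point of $X$, then $X$ is covered by finitely many DC surfaces over
$V^\perp$.
\item[\rm(ii)] If at every point of $X$ some $m$-dimensional subspace is
$\eta$-wide, then $X$ is covered by finitely many DC surfaces of dimension
$d-m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $m\geq1$. Choose $L>0$ with $|x|\leq L$ and $|p|\leq L$ for
all $x\in X$ and $p\in\partial g(x)$.

(i) Put $W=V^\perp$ and $C_x=\pi_V(\partial g(x))$. For $p\in V$, the
function
\[
g_p(w)=\min\{g(w+v)-p\cdot v:\ v\in V,\ |v|\leq L\}
\]
is convex on $W$. Let $x=w+v\in X$, with $w\in W$ and $v\in V$. Every
$p\in C_x$ is a subgradient of $g(w+\cdot)|_V$ at $v$, so the minimum is
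attained at $v$:
\begin{equation}\label{leg}
g_p(w)=g(x)-p\cdot v\qquad\text{for }p\in C_x .
\end{equation}

The set $C_x$ has width at least $\eta$ in every direction of $V$. So we can
pick $p_0,\dots,p_m\in C_x$, with each $p_i$, $i\geq1$, at distance at least
$\eta/2$ from the affine hull of the preceding points. They span a simplex
of volume at least $(\eta/2)^m/m!$ and diameter at most $2L$. The inradius
of a simplex is $m$ times its volume divided by its surface area. Hence
$C_x$ contains a ball of $V$ whose radius does not depend on $x$.

Fix an orthonormal basis $e_1,\dots,e_m$ of $V$. If $\tau>0$ is small
enough, then for each $x\in X$ there is a point $p$ of the lattice generated
by $\tau e_1,\dots,\tau e_m$ such that
$p,p+\tau e_1,\dots,p+\tau e_m\in C_x$. By \eqref{leg},
\[
v=\frac1\tau\sum_{i=1}^m\bigl(g_p(w)-g_{p+\tau e_i}(w)\bigr)e_i .
\]
The right-hand side is a DC mapping of $w$, and only finitely many $p$ occur
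because $|p|\leq L$. Now apply (E) to the set $\{w\in W:|w|\leq L\}$.

(ii) By compactness of the Grassmannian, there is a finite family of
$m$-dimensional subspaces with the following property. For every
$m$-dimensional $V$, the family has a member $V'$ each of whose unit vectors
lies within $\eta/(4L)$ of a unit vector of $V$. For $x\in X$ the seminorm
$\omega_x$ is $2L$-Lipschitz, so $V'$ is $(\eta/2)$-wide at $x$ whenever $V$
is $\eta$-wide at $x$. Apply (i) to each member of the family and the set of
points of $X$ at which it is $(\eta/2)$-wide.
\end{proof}

\section{The structure of WDC sets in $\rd$}\label{structure}

\subsection{Thin subspaces}

\begin{notation}
Let $M\subset\rd$ be a WDC set with DC aura $f=g-h$, where $g$ and $h$ are
convex. Let $A$ be a nonempty, bounded, relatively open subset of $M$. Fix
$\ep$ as in \eqref{reg} and put $\eta=\ep/d$. The seminorms $\omega_x$ and
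the notion of wideness refer to $g$.
\end{notation}

\begin{definition}
A subspace $W$ is \emph{thin at $x$} if $\omega_x(w)<\eta\dim W$ for all
unit vectors $w\in W$. In particular, $\{0\}$ is thin everywhere. The
\emph{rank} $\kappa(x)$ is the largest dimension of a subspace that is thin
at $x$.
\end{definition}

\begin{lemma}\label{thin}
Let $W$ be thin at $x\in A$, and put $V=W^\perp$.
\begin{enumerate}
\item[\rm(i)] $W$ is thin at all points near $x$.
\item[\rm(ii)] If $\dim W=\kappa(x)$, then $V$ is $\eta$-wide at $x$.
\item[\rm(iii)] At every $y\notin M$ near $x$, the function $f$ descends
along a unit vector of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $W\neq\{0\}$, thinness means that
$\diam\pi_W(\partial g(x))<\eta\dim W$. By (C1), this persists near $x$.

(ii) Suppose that $\omega_x(v)<\eta$ for a unit vector $v\in V$. Each unit
vector of $W+\R v$ has the form $w+tv$ with $w\in W$, $|w|\leq1$ and
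$|t|\leq1$, and
\[
\omega_x(w+tv)\leq\omega_x(w)+\omega_x(v)<\eta\dim W+\eta .
\]
So $W+\R v$ is thin at $x$, contrary to $\dim W=\kappa(x)$.

(iii) Since $g\geq h$ and $g(x)=h(x)$, we have
$\partial h(x)\subset\partial g(x)$. By (C2), every $u\in\partial f(x)$ is
therefore a difference of two points of $\partial g(x)$. As
$\eta\dim W\leq\ep$, thinness gives $|\pi_Wu|<\ep$. By (C1), the same
inequality holds for all $u\in\partial f(y)$ when $y$ is near $x$.

If moreover $y\notin M$ and $|y-x|<\ep$, then $|u|\geq\ep$ by \eqref{reg},
so $\pi_Vu\neq0$. Thus the compact convex set $\pi_V(\partial f(y))$ misses
the origin, and there is a unit vector $e\in V$ with $u\cdot e<0$ for all
$u\in\partial f(y)$. By (C1), this holds for the subgradients at all points
of some ball $\overline B(y,\rho)$. Now (C3) shows that $f$ descends at $y$
along $e$.
\end{proof}

\subsection{Main results}

\begin{proposition}\label{graph}
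Let $k=\max_A\kappa$. Then every $x\in A$ with $\kappa(x)=k$ belongs to
$A^{[k]}$.
\end{proposition}

\begin{proof}
After a translation, $x=0$. Let $W$ be a $k$-dimensional subspace that is
thin at $0$, and put $V=W^\perp$. By Lemma~\ref{thin}\,(i) and (iii), there
is an open ball $U$ about $0$ such that $M\cap U=A\cap U$, the subspace $W$
is thin throughout $U$, and
\begin{equation}\label{down}
f\text{ descends along a unit vector of }V
\text{ at every point of }U\setminus M .
\end{equation}
Since $k$ is maximal, every point of $M\cap U$ has rank $k$. So $V$ is
$\eta$-wide at these points by Lemma~\ref{thin}\,(ii), and
Lemma~\ref{cover}\,(i) gives DC mappings $\vf_1,\dots,\vf_s\colon W\to V$
with
\begin{equation}\label{sheets}
M\cap U\subset\bigcup_{i=1}^s\{w+\vf_i(w):\ w\in W\}.
\end{equation}
If $k=d$, then $V$ has no unit vectors and \eqref{down} gives $U\subset M$.
If $k=0$, then \eqref{sheets} shows that $0$ is isolated in $M$. So assume
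$0<k<d$.

By \eqref{sheets}, each set $M\cap U\cap(w+V)$ is finite. Choose an open
ball $B$ of $V$ about $0$ with $\overline B\subset U$ and
$M\cap\overline B=\{0\}$. Put $F_w(v)=f(w+v)$ for $w\in W$ and
$v\in\overline B$. Since $F_0$ vanishes only at $0$, there is a closed ball
$\Gamma\subset B$ of $V$ about $0$ such that, for $w=0$,
\[
w+\overline B\subset U,\qquad
\max_\Gamma F_w<\min_{\partial B}F_w,\qquad
F_w>0\ \text{ on the closure of }\overline B\setminus\Gamma .
\]
By compactness, these three conditions hold for all $w$ in an open ball $D$
of $W$ about $0$. By \eqref{down} and \eqref{sheets}, Lemma~\ref{pass}
applies to $F_w$ for each $w\in D$. Hence $F_w$ has exactly one zero
$\vf(w)$ in $\overline B$, and $\vf(w)\in B$. In particular,
\[
A\cap(D+B)=\{w+\vf(w):\ w\in D\}.
\]
The mapping $\vf$ is continuous: if $w_n\to w$ in $D$, then every cluster
point of $(\vf(w_n))$ is a zero of $F_w$ in $\overline B$, and so equals
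$\vf(w)$. By \eqref{sheets}, $\vf(w)\in\{\vf_1(w),\dots,\vf_s(w)\}$.
Lemma~\ref{mix}, applied to each coordinate, shows that $\vf$ is DC. By (E),
$A$ coincides near $0$ with a DC surface over $W$.
\end{proof}

For compact $M$, the following is \cite[Theorem~6.20]{PRZ}; the boundedness
of $A$ is then automatic.

\begin{theorem}\label{main}
Let $A$ be a nonempty, bounded, relatively open subset of a WDC set
$M\subset\rd$, and let $k$ be its topological dimension. Then $A$ is finite
if $k=0$. For $k>0$ the following hold.
\begin{enumerate}
\item[\rm(i)] $A^{[k]}$ is nonempty, and hence a DC manifold of dimension
$k$.
\item[\rm(ii)] Finitely many DC surfaces of dimension $k-1$ cover
$A\setminus A^{[k]}$.
\item[\rm(iii)] Finitely many DC surfaces of dimension $k$ cover $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $0\leq j\leq d$, put $A_j=\{x\in A:\kappa(x)\leq j\}$. By
Lemma~\ref{thin}\,(ii), at each $x\in A_j$ there is an $\eta$-wide subspace
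of dimension $d-\kappa(x)\geq d-j$, and hence one of dimension $d-j$. By
Lemma~\ref{cover}\,(ii), finitely many DC surfaces of dimension $j$ cover
$A_j$.

Let $n=\max_A\kappa$. Then $A=A_n$, and $A^{[n]}\neq\varnothing$ by
Proposition~\ref{graph}. So $n=k$ by (D). This proves (i) and (iii), and
also the assertion for $k=0$. For $k>0$, Proposition~\ref{graph} gives
$A\setminus A^{[k]}\subset A_{k-1}$, which proves (ii).
\end{proof}

\end{document}
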